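\documentclass[leqno]{amsart}

\usepackage{amsmath, amsfonts, amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\bfR{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}

\title[Separated characteristics for 1.5D Vlasov-Maxwell]{A Short Proof of the Separated Characteristics Estimate for the one and one-half dimensional Vlasov-Maxwell System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35Q83, 35L60; Secondary: 82D10}
\keywords{Kinetic theory, Vlasov-Maxwell, a priori estimates}

\begin{document}

\begin{abstract}
We consider a collisionless plasma with one spatial and two velocity variables and no relativistic correction, so that particles may travel as fast as the fields. Glassey, Pankavich, and Schaeffer showed that, on bounded time intervals, the derivatives of the particle distribution are bounded outside any neighborhood of the critical velocity $|v_1|=1$. We give a short, self-contained proof of their theorem. Along a trajectory with $|v_1|\neq 1$, Maxwell's equations express the spatial derivative of the Lorentz force as a total time derivative plus a bounded term, and a change of unknown removes that time derivative from the linearized characteristic equations. The required bounds on the support and the fields are obtained without the energy identity.
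\end{abstract}

\maketitle

\section{Introduction}

In a hot, rarefied plasma, collisions may be neglected and the charges interact only through the electromagnetic field that they create. The particle distribution $f(t,x,v)$ and the fields $E(t,x)$, $B(t,x)$ then obey the Vlasov-Maxwell system
\begin{equation}\label{VM}\tag{VM}
\left\{\begin{gathered}
\partial_t f+v\cdot\nabla_x f+(E+v\times B)\cdot\nabla_v f=0,\\
\partial_t E=\nabla\times B-\int vf\,dv,\qquad \nabla\cdot E=\int f\,dv,\\
\partial_t B=-\nabla\times E,\qquad \nabla\cdot B=0,
\end{gathered}\right.
\end{equation}
where $x,v\in\bfR^3$ and the speed of light is one.

Global weak solutions were constructed by DiPerna and Lions \cite{DPL}. Most of the classical theory concerns the relativistic system, whose particles are slower than light. For that system, Glassey and Strauss \cite{GlStr} proved that solutions stay smooth while their momentum support is bounded. Glassey and Schaeffer \cite{GlaSch} obtained global solutions in one space dimension, and a recent preprint \cite{OAI} announces global existence in three. In \eqref{VM}, by contrast, a particle trajectory may become tangent to a light ray. Model problems for this resonance are studied in \cite{GP,NP}.

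The difficulty is already present when $x\in\bfR$ and $v\in\bfR^2$. The equations then become
\begin{equation}\label{1.5DVM}\tag{1.5D VM}
\left\{\begin{gathered}
\partial_t f+v_1\partial_x f+K\cdot\nabla_v f=0,\qquad K=\langle E_1+v_2B,\ E_2-v_1B\rangle,\\
\rho=\int f\,dv-b(x),\qquad j=\int vf\,dv,\\
\partial_xE_1=\rho,\qquad \partial_tE_1=-j_1,\\
\partial_tE_2+\partial_xB=-j_2,\qquad \partial_tB+\partial_xE_2=0,
\end{gathered}\right.
\end{equation}
with a fixed background density $b$ and initial values
\begin{equation}\label{IC}\tag{IC}
f(0)=f^0,\qquad E_2(0)=E_2^0,\qquad B(0)=B^0.
\end{equation}
To our knowledge, global classical solvability for general data is open, and we do not settle it here. The main theorem of Glassey, Pankavich, and Schaeffer \cite[Theorem 2.2]{GPS} states that derivatives of $f$ can become unbounded in finite time only near $|v_1|=1$. We know of no other published proof of this theorem, and our purpose is to give a simpler one.

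The troublesome quantity is $v_2\partial_xB$, evaluated along a trajectory. In \cite{GPS} the integral representation of $B$ is differentiated, and the resulting factor $\partial_xf$ is written as a convex combination of two expressions. Each piece is then integrated by parts and estimated against a singular kernel in $v$. We replace all of this by the pointwise identity
$$(v_1^2-1)\,\partial_xB=(\partial_t+v_1\partial_x)(E_2+v_1B)+j_2$$
and one change of unknown. We also shorten the preliminary support estimate \cite[Lemma 2.1]{GPS} by using conservation of charge in place of energy and interpolation. As a result, the assumptions of nonnegativity and global neutrality made there are not needed.

Several ingredients come from earlier work. From \cite{GPS} we keep the use of the canonical momentum, the Gronwall argument for the $v_1$-support, the restriction to a short backward time interval, and the observation that $\partial_xK_2$ is a total derivative. The identity above is the splitting of $\partial_x$ into particle and light directions from \cite{GlStr,GlaSch}, applied to the fields rather than to $f$. The principle that a wave gains regularity when integrated along a transversal trajectory appears in Klainerman and Staffilani \cite{KS} and Jabin and Masmoudi \cite{JM}; see also \cite{BGP}. Our change of unknown is the familiar quasi-derivative substitution for linear differential equations with singular coefficients (cf.\ \cite{SS}). For the use of charge conservation to control a vector potential, compare Carrillo and Labrunie \cite{CL}.

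Section 2 states the support estimate and the theorem, and then proves them in turn. No result from the papers above is used. We do not revisit the separate result of \cite[Section 3]{GPS} on symmetric data.

We assume $f^0\in C_c^1(\bfR^3)$ and $E_2^0,B^0,b\in C_c^1(\bfR)$. As in \cite{GPS}, it is understood that $E_1(t,x)=\int_{-\infty}^x\rho(t,y)\,dy$ and that a $C^1$ solution is transported from its initial data by characteristics, as in \eqref{transport} below. Constants $C$ depend only on $T$, $b$, and \eqref{IC}, while constants $C_\epsilon$ may also depend on $\epsilon$. The $L^q$ norm at a fixed time is written $\Vert\cdot\Vert_q$.

\section{\emph{A priori} Estimates}

The first result controls the quantities that involve no derivatives.

\begin{lemma}\label{L1}
Let $0<T<\infty$, and let $(f,E,B)$ be a $C^1$ solution of \eqref{1.5DVM}, \eqref{IC} on $[0,T)$. Then $|x|+|v|\leq C$ on the support of $f$, and
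$$|E|+|B|+|\rho|+|j|\leq C\qquad\text{on }[0,T)\times\bfR.$$
\end{lemma}

The second is the theorem of \cite{GPS}.

\begin{theorem}\label{T1}
For a solution as in Lemma \ref{L1} and every $\epsilon>0$, the function $|\partial_xf|+|\nabla_vf|$ is bounded on
$$S_\epsilon=\left\{(t,x,v)\in[0,T)\times\bfR\times\bfR^2:\ \bigl||v_1|-1\bigr|>\epsilon\right\}.$$
\end{theorem}

Both proofs use the characteristics $(X,V)(s)=(X,V)(s,t,x,v)$, defined by
\begin{equation}\label{char}
\dot X=V_1,\qquad \dot V=K(s,X,V),\qquad (X,V)(t)=(x,v),
\end{equation}
where a dot denotes $d/ds$. The distribution is constant along these curves, so
\begin{equation}\label{transport}
f(t,x,v)=f(s,X(s),V(s))=f^0(X(0),V(0)),\qquad 0\leq s\leq t.
\end{equation}
Since $\nabla_v\cdot K=0$, the flow preserves volume. We begin with the lemma.

\begin{proof}[Proof of Lemma \ref{L1}]
Let $T_1\in(0,T]$ be the supremum of the times $t<T$ such that all characteristics starting in the compact set $\supp f^0$ exist on $[0,t]$. For $t<T_1$ these curves fill out $\supp f(t)$, so the nondecreasing functions
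$$Q_i(t)=1+\sup\{|v_i|:(x,v)\in\supp f(\tau),\ 0\leq\tau\leq t\},\qquad i=1,2,$$
are finite (with $\sup\emptyset=0$). The norms $\Vert f(t)\Vert_1$ and $\Vert f(t)\Vert_\infty$ are conserved, and hence
\begin{equation}\label{sources}
\Vert E_1(t)\Vert_\infty\leq C,\qquad \Vert j_2(t)\Vert_1\leq CQ_2(t),\qquad \Vert j_2(t)\Vert_\infty\leq CQ_1(t)Q_2(t)^2.
\end{equation}
Integrating $(\partial_t\pm\partial_x)(E_2\pm B)=-j_2$ gives
$$(E_2\pm B)(t,x)=(E_2^0\pm B^0)(x\mp t)-\int_0^tj_2(\tau,x\mp(t-\tau))\,d\tau.$$
Thus $E_2$ and $B$ have compact support in $x$, locally uniformly in $t<T_1$, and
\begin{equation}\label{fields}
\Vert E_2(t)\Vert_q+\Vert B(t)\Vert_q\leq C+C\int_0^t\Vert j_2(\tau)\Vert_q\,d\tau,\qquad q=1,\infty.
\end{equation}

The potential $A(t,x)=\int_{-\infty}^xB(t,y)\,dy$ satisfies $\partial_tA=-E_2$ and $\partial_xA=B$, so $V_2(s)+A(s,X(s))$ is constant. Because $|A(t,x)|\leq\Vert B(t)\Vert_1$, we obtain from \eqref{sources} and \eqref{fields} with $q=1$ that
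$$Q_2(t)\leq C+C\int_0^tQ_2(\tau)\,d\tau.$$
Gronwall's inequality gives $Q_2\leq C$. Taking $q=\infty$ now yields $\Vert E_2(t)\Vert_\infty+\Vert B(t)\Vert_\infty\leq CQ_1(t)$. On the support of $f$, therefore, $|\dot V_1|=|E_1+V_2B|\leq CQ_1(s)$, and
$$Q_1(t)\leq C+C\int_0^tQ_1(\tau)\,d\tau.$$
Hence $Q_1\leq C$ as well. The bounds on the fields, on $\rho$ and $j$, and (by $\dot X=V_1$) on the spatial support follow on $[0,T_1)$.

In particular, the characteristics starting in $\supp f^0$ remain in a fixed compact set. If $T_1<T$, they could all be continued to a common time beyond $T_1$, contrary to its definition. So $T_1=T$.
\end{proof}

We turn to the derivatives.

\begin{proof}[Proof of Theorem \ref{T1}]
Let $D=\partial_t+v_1\partial_x$. The equations for $E_2$ and $B$ give
$$D(E_2+v_1B)=(v_1^2-1)\,\partial_xB-j_2,\qquad DB=-\partial_xE_2+v_1\partial_xB=-\partial_xK_2.$$
Since $\partial_xK_1=\rho+v_2\partial_xB$, it follows that for $|v_1|\neq1$
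\begin{equation}\label{key}
\partial_xK=(D+K\cdot\nabla_v)H+R,
\end{equation}
where
$$H=\left\langle\frac{v_2(E_2+v_1B)}{v_1^2-1},\ -B\right\rangle,\qquad
R=\left\langle\rho+\frac{v_2j_2}{v_1^2-1},\ 0\right\rangle-(K\cdot\nabla_v)H.$$
The fields do not depend on $v$. Hence the components of $H$ and $R$ are polynomials in $v$, $E$, $B$, $\rho$, $j_2$, and $(v_1^2-1)^{-1}$, and contain no derivatives of the fields.

We may assume $\epsilon<\min\{1,T\}$, as $S_\epsilon$ grows when $\epsilon$ decreases. Fix $(t,x,v)\in S_\epsilon$ with $(x,v)\in\supp f(t)$; at all other points $\nabla_{x,v}f=0$. The characteristic through this point lies in the support of $f$, so Lemma \ref{L1} gives $|\dot V_1|\leq C_1$ for some $C_1\geq1$ independent of the point. Put
$$\delta=\frac{\epsilon}{2C_1},\qquad t_0=\max\{0,\,t-\delta\}\leq T-\delta.$$
For $s\in[t_0,t]$ we have $|V_1^2-1|\geq\bigl||V_1|-1\bigr|>\epsilon/2$. Let $h(s)$ and $r(s)$ be the values of $H$ and $R$ at $(s,X(s),V(s))$. The operator $D+K\cdot\nabla_v$ is differentiation along characteristics, so \eqref{key} and Lemma \ref{L1} give
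\begin{equation}\label{hr}
\partial_xK(s,X(s),V(s))=\dot h+r,\qquad |h|+|r|\leq C_\epsilon\qquad\text{on }[t_0,t].
\end{equation}

Now let $(\xi,\eta)(s)\in\bfR\times\bfR^2$ be the derivative of $(X,V)(s,t,x,v)$ with respect to one of $x,v_1,v_2$. It exists because $K$ is $C^1$, and it is a unit vector at $s=t$. By \eqref{char} and \eqref{hr}, it satisfies
$$\dot\xi=\eta_1,\qquad \dot\eta=\xi\,(\dot h+r)+B\,\langle\eta_2,-\eta_1\rangle.$$
The only uncontrolled coefficient is $\dot h$, and it cancels in the equation for $\zeta=\eta-\xi h$:
\begin{equation}\label{system}
\dot\xi=\eta_1,\qquad \dot\zeta=\xi r-\eta_1h+B\,\langle\eta_2,-\eta_1\rangle,\qquad\text{where }\eta=\zeta+\xi h.
\end{equation}
This is a homogeneous linear system for $(\xi,\zeta)$ whose coefficients, and whose data at $s=t$, are bounded by $C_\epsilon$. Gronwall's inequality, applied backward from $t$, bounds $(\xi,\zeta)$ on $[t_0,t]$. Therefore
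$$|\xi(t_0)|+|\eta(t_0)|\leq C_\epsilon.$$
Finally, differentiate \eqref{transport} with $s=t_0$ held fixed to obtain
\begin{equation}\label{final}
|\nabla_{x,v}f(t,x,v)|\leq C_\epsilon\Vert\nabla_{x,v}f(t_0)\Vert_\infty\leq C_\epsilon\sup_{0\leq\tau\leq T-\delta}\Vert\nabla_{x,v}f(\tau)\Vert_\infty.
\end{equation}
The right side does not depend on $(t,x,v)$. It is finite because $\nabla_{x,v}f$ is continuous and compactly supported on $[0,T-\delta]\times\bfR^3$.
\end{proof}

\begin{remark}
If $\bigl||V_1(s)|-1\bigr|>\epsilon$ for all $s\in[0,t]$, the same argument applies with $t_0=0$. The bound at $(t,x,v)$ then depends only on $\epsilon$, $T$, $b$, and the initial data.
\end{remark}

\begin{remark}
The constant in \eqref{final} may be taken to be $C/\epsilon$. Indeed, $|h|\leq C/\epsilon$ and $|r|\leq C/\epsilon^2$, so $N=|\xi|/\epsilon+|\zeta|$ satisfies $|\eta|\leq CN$ and, by \eqref{system},
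$$N(s)\leq N(t)+\frac{C}{\epsilon}\int_s^tN(\tau)\,d\tau.$$
Since $t-t_0\leq\epsilon$, this gives $N(t_0)\leq CN(t)\leq C/\epsilon$. The longer argument in \cite{GPS} yields a constant independent of $\epsilon$ at this step. That refinement is not part of their theorem, and in both proofs the final bound depends on $\epsilon$, with no known rate, through the supremum in \eqref{final}.
\end{remark}

\end{document}
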